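\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\HS{\operatorname{HS}}
\newcommand\Op{\operatorname{Op}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CH}{{\mathcal H}}
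\newcommand{\vf}{\varphi}

\begin{document}


\title{Kohn--Nirenberg quantization by induction in stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bieliavsky, Gayral, Neshveyev and Tuset constructed a unitary equivariant quantization map of Kohn--Nirenberg type for the semidirect products satisfying the dual orbit condition of arbitrary depth, a class that contains the affine groups over local skew fields. We give a short proof of their theorem.

The proof consists in recognizing every factor in the definition of this map as a standard intertwiner of induced representations. It needs no identities for dressing transformations or modular functions. In particular, it does not need the subgroup $N$ in the decomposition $G=P\bowtie N$ to be unimodular, and we show by an example that this property can fail.
\end{abstract}

\maketitle

\section*{Introduction}

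This note concerns the analytic quantization of locally compact groups developed in \cite{BGNT21,GM,BGNT23,BGNT26a}. The objects one looks for are the dual unitary $2$-cocycles on a group $G$, that is, the unitaries $\Omega\in W^*(G)\bar\otimes W^*(G)$ such that
$$
(\Omega\otimes1)(\Dhat\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\Dhat)(\Omega),\quad\text{where}\quad\Dhat(\lambda_g)=\lambda_g\otimes\lambda_g.
$$
By a theorem of De Commer \cite{DC}, each of them twists $(W^*(G),\Dhat)$ into a locally compact quantum group. Suppose the regular representation $\lambda$ is a multiple of an irreducible representation $\pi$ on $\CH$. Then, by \cite{BGNT21}, one gets a cocycle from any unitary $\Op\colon L^2(G)\to\HS(\CH)$ intertwining $\lambda$ with $\Ad\pi$. Such unitaries exist for abstract reasons, and the problem is to write one down.

In \cite{BGNT26a}, Bieliavsky, Gayral, Neshveyev and Tuset do this for the groups $G=H\ltimes V$ satisfying the \emph{dual orbit condition of depth $\ell$}, the basic example being $\GL_\ell(\K)\ltimes\K^\ell$ for a local skew field $\K$. They decompose $G$ as $P\bowtie N$, realize $\pi$ on $L^2(P)$ as the representation induced from a character $\chi$ of $N$, and define recursively a Fourier transform $\F\colon L^2(N)\to L^2(P)$. The kernel of $\Op(f)$ is then $Kf$, where
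$$
K=W_P\,(1\otimes\F\chi)\,T\colon L^2(G)\to L^2(P\times P),
$$
$T$ identifies $L^2(G)$ with $L^2(P\times N)$ and $W_P$ is the multiplicative unitary of $P$. Their main result \cite[Theorem~2.14]{BGNT26a} is that the unitary $K$ intertwines $\lambda$ with $\pi\otimes\pi^c$, where $\pi^c$ is the complex conjugate of $\pi$.

Their proof starts with a study of modular functions and of the dressing actions of $P$ and $N$ on each other. It then derives cocycle identities for a Fourier kernel, verifies commutation relations for $\F$ on four families of generators, and checks the equivariance of $K$ on $P$ and on $N$. The same authors later treated matched pairs of finite groups \cite[Lemmas~2.3 and~2.4]{BGNT26b}. There they view $\F$ as an intertwiner of two twisted quasi-regular representations and point out that nothing else about $\F$ is used for $K$, but the verification is again a computation with dressing actions.

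\smallskip

We adopt this view of $\F$ and show that the computations can be dropped, because \emph{each factor of $\F$ and of $K$ is an intertwiner on its own}. Let $G'\subset H$ be the stabilizer of a generic character $\xi$ of $V$. It is a group of depth $\ell-1$, and we mark its data by primes. The factors of $\F$ implement the equivalences
$$
\Ind_P^G1\sim\Ind_H^G1\otimes\Ind_P^H1\sim\Ind_{G'V}^G(\bar\xi\otimes\Ind_{P'}^{G'}1)\sim\Ind_{G'V}^G(\bar\xi\otimes\pi'^c)\sim\pi^c.
$$
Restricting to $N$ we get $\lambda^N\sim\pi^c|_N$, and the three factors of $K$ then implement
$$
\lambda^G\sim\Ind_N^G\lambda^N\sim\Ind_N^G(\chi\otimes\pi^c|_N)\sim\pi\otimes\pi^c.
$$
As every step is unitary, the Jacobians never have to be computed.

The tools are classical: the Plancherel theorem, and induction in stages and the tensor identity from Mackey's theory \cite{Ma}. We prove the last two in the form we need. The partial Fourier transform used in Lemma~\ref{lem:Fourier} is familiar from the representation theory of mirabolic and affine groups, see, e.g., \cite{Sa,MT}. The groups $P$ and $N$, the character $\chi$ and the operators $\F$ and $K$ are all due to \cite{BGNT26a}, but no result of that paper is used.

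The argument also repairs a small point. It is asserted in \cite[Proposition~1.17]{BGNT26a} that $N$ is unimodular, and the formulas there are normalized accordingly. This is true for the affine groups, but not for the whole class (Example~\ref{ex:nonunimodular}). We prove the theorem for the whole class. In Section~\ref{ssec:Haar} we write out the normalizing factors and check that in the unimodular case they are exactly those of \cite{BGNT26a}.

\section{Setup}

\subsection{Notation}\label{ssec:notation}
All groups are locally compact, second countable and equipped with left Haar measures. Representations are unitary and act on separable Hilbert spaces. The left regular representation of $G$ is denoted by $\lambda$ or $\lambda^G$, and the modular function by $\Delta_G$. For a representation $\pi$ on $L^2(X)$ we put $\pi^c(g)\vf:=\overline{\pi(g)\bar\vf}$.

A homogeneous space carries a unique quasi-invariant measure class \cite[Section~1]{Ma}. Hence, if a group $A$ acts continuously on a second countable locally compact space $X$ with a quasi-invariant Radon measure, and the orbit of $x$ is conull, then $A/A_x\to X$ is a measure class isomorphism.

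For closed subgroups $A,B\subset G$ we write $G=B\bowtie A$ if $B\cap A=\{e\}$ and $BA$ is conull. This condition is symmetric in $A$ and $B$. By the previous paragraph, applied to the actions of $B\times A$ on $G$ and of $B$ on $G/A$, the product map $B\times A\to G$ and the quotient map $B\to G/A$ are then measure class isomorphisms.

The following convention amounts to working with half-densities. Let $\theta\colon X\to Y$ be a measure class isomorphism of standard $\sigma$-finite measure spaces, and let $u\colon X\to U(\CH)$ be measurable. There is a \emph{unique} positive function $w$ on $X$, up to null sets, for which
$$
(Uf)(x)=w(x)\,u(x)f(\theta(x))
$$
defines a unitary $L^2(Y;\CH)\to L^2(X;\CH)$. Namely, $w^2$ is the density of the measure pulled back from $Y$. We omit $w$ and write
$$
(Uf)(x)\doteq u(x)f(\theta(x)).
$$
For $u=1$ we call $U$ the \emph{identification} defined by $\theta$. Products, inverses and tensor products of such unitaries have the same form. By the uniqueness of $w$, \emph{two of them are equal as soon as they have the same $u$ and $\theta$.}

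\subsection{Induced representations}
Assume $G=B\bowtie A$ and let $\sigma$ be a representation of $A$ on $\CH$. We always realize $\Ind_A^G\sigma$ on $L^2(B;\CH)=L^2(B)\otimes\CH$, by the formula
\begin{equation}\label{eq:Ind}
\big((\Ind_A^G\sigma)(g)f\big)(b)\doteq\sigma(a)^{-1}f(b_1),\quad\text{where}\quad g^{-1}b=b_1a,\ \ b_1\in B,\ a\in A.
\end{equation}
For every $g$ this decomposition exists for almost all $b$. The omitted factor is $(\Delta_A(a)/\Delta_G(a))^{1/2}$, but until Section~\ref{ssec:Haar} it only matters that it is measurable in $(g,b)$. Note that $B$ acts by $\lambda^B\otimes1$, and that $\Ind_{\{e\}}^G1=\lambda^G$.

\begin{lemma}\label{lem:Ind}
Assume $G=B\bowtie A$.
\begin{enumerate}
\item If a unitary $u$ intertwines two representations of $A$, then $1\otimes u$ intertwines the induced representations.
\item Let $\sigma$ be a representation of $A$ and $\gamma$ a representation of $G$. Then the unitary $W_\gamma$ given by $(W_\gamma f)(b):=(1\otimes\gamma(b))f(b)$ intertwines $\Ind_A^G(\sigma\otimes\gamma|_A)$ with $(\Ind_A^G\sigma)\otimes\gamma$.
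\item Assume that $A=D\bowtie C$ and $G=E\bowtie C$, with $BD\subset E$, and let $\sigma$ be a representation of $C$. Then the product map $B\times D\to E$ is a measure class isomorphism, and the identification it defines intertwines $\Ind_C^G\sigma$ with $\Ind_A^G\Ind_C^A\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear from \eqref{eq:Ind}. For the other two, fix $g\in G$ and write $g^{-1}b=b_1a$.

(2) The two operators to be compared send $f$ to the functions with values
$$
\big(\sigma(a)^{-1}\otimes\gamma(ba^{-1})\big)f(b_1)\qquad\text{and}\qquad\big(\sigma(a)^{-1}\otimes\gamma(gb_1)\big)f(b_1)
$$
at $b$, up to the same positive factor, and $ba^{-1}=gb_1$.

(3) The product maps from $B\times D\times C$ and from $E\times C$ to $G$ are measure class isomorphisms, hence so is $B\times D\to E$. Write $ad=d_1c$ with $d_1\in D$ and $c\in C$. Then $g^{-1}bd=(b_1d_1)c$, so in both representations $g$ acts by $(gf)(b,d)\doteq\sigma(c)^{-1}f(b_1,d_1)$.
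\end{proof}

\subsection{The class of groups}
For a semidirect product $G=H\ltimes V$ with $V$ abelian, $H$ acts on the dual group $\hat V$ by $(h\eta)(v):=\eta(h^{-1}vh)$.

\begin{definition}
The trivial group has depth $0$. For $\ell\ge1$, we say that $G=H\ltimes V$ satisfies the \emph{dual orbit condition of depth $\ell$}, or simply has depth $\ell$, if we are given $\xi\in\hat V$ and a closed subgroup $Q\subset H$ such that
\begin{enumerate}
\item the orbit $H\xi$ is conull in $\hat V$;
\item the stabilizer of $\xi$ in $H$ is a semidirect product $G'=H'\ltimes V'$ of depth $\ell-1$;
\item $H=Q\bowtie G'$ and $H'$ normalizes $Q$.
\end{enumerate}
\end{definition}

The map $Q\to H/G'\to\hat V$, $q\mapsto q\xi$, is then a measure class isomorphism. For $\ell=1$ we have $Q=H$, and this property is all that is required. We thus recover \cite[Definition~1.1]{BGNT26a}.

From now on $G$ has depth $\ell$, and a prime denotes the corresponding object for $G'$. All definitions and proofs go by induction on $\ell$. In depth $0$ all groups are trivial, all Hilbert spaces are $\C$ and all operators are $1$.

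\subsection{A double crossed product presentation}
Put
$$
P:=QP',\qquad N:=VN',\qquad \chi(vn'):=\xi(v)\chi'(n'),\qquad S:=VG'.
$$

\begin{lemma}
The sets $P\subset H$ and $N\subset G$ are closed subgroups, $P=P'\ltimes Q$, $N=N'\ltimes V$, and $\chi$ is a character of $N$. Furthermore,
$$
H=P\bowtie N',\qquad G=P\bowtie N,\qquad G=Q\bowtie S,\qquad S=P'\bowtie N.
$$
\end{lemma}

\begin{proof}
The claims about $N$ and $\chi$ hold because $N'$ is a closed subgroup of $H$ fixing $\xi$.

Let $L$ be the normalizer of $Q$ in $H$. It is closed and contains $P'\subset H'$. For $l\in L$ the conull sets $QG'$ and $lQG'=QlG'$ meet, so $l\in QG'$. Hence $L=(L\cap G')\ltimes Q$, and by the open mapping theorem this holds topologically as well. Therefore $P=P'\ltimes Q$ is a closed subgroup.

Since $P\cap G'=P'$, we have $P\cap N'=P'\cap N'=\{e\}$. The set $PN'=Q(P'N')$ is conull in $H$, as $P'N'$ is conull in $G'$. Thus $H=P\bowtie N'$. Multiplying this decomposition, as well as $H=Q\bowtie G'$ and $G'=P'\bowtie N'$, by $V$, we get the other three.
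\end{proof}

We denote by
$$
I_P\colon L^2(P)\to L^2(Q\times P'),\qquad I_N\colon L^2(N)\to L^2(V\times N'),\qquad T\colon L^2(G)\to L^2(P\times N)
$$
the identifications defined by the product maps. Representations of $H$ and $G'$ will be viewed as representations of $G$ and $S$ that are trivial on $V$. We extend $\xi$ to a character of $S$ that is trivial on $G'$.

\section{Kohn--Nirenberg quantization}

\subsection{The representation}
Consider the representation $\pi:=\Ind_N^G\chi$ on $L^2(P)$.

\begin{lemma}\label{lem:Mackey}
The unitary $I_P$ intertwines $\pi$ with $\Ind_S^G(\xi\otimes\pi')$, and hence $\pi^c$ with $\Ind_S^G(\bar\xi\otimes\pi'^c)$.
\end{lemma}

\begin{proof}
We have $\Ind_N^S\chi=\xi\otimes\pi'$ on $L^2(P')$. Indeed, on $G'$ the two sides are given by the same formula \eqref{eq:Ind}, while $v\in V$ acts on the left hand side by the function $p'\mapsto\xi(p'^{-1}vp')=\xi(v)$. Now apply Lemma~\ref{lem:Ind}(3) to $G=Q\bowtie S$, $S=P'\bowtie N$ and $E=P$.
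\end{proof}

\subsection{A scalar Fourier transform}
Let $\rho:=\Ind_H^G1$ be the representation on $L^2(V)$ defined by the affine action, so that
$$
(\rho(v_0h)f)(v)\doteq f(h^{-1}v_0^{-1}vh).
$$
Let $\Phi\colon L^2(V)\to L^2(Q)$ be the Plancherel transform $\hat f(\eta)=\int_V\overline{\eta(v)}f(v)\,dv$ followed by the identification defined by $q\mapsto q\xi$.

\begin{lemma}\label{lem:Fourier}
For every representation $\sigma$ of $H$, the unitary $W_\sigma^*(\Phi\otimes1)$ intertwines $\rho\otimes\sigma$ with $\Ind_S^G(\bar\xi\otimes\sigma|_{G'})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Ind}(2) it suffices to show that $\Phi$ intertwines $\rho$ with $\Ind_S^G\bar\xi$. The Plancherel transform turns $\rho(v)$ into multiplication by $\eta\mapsto\overline{\eta(v)}$, and $\rho(h)$ into the identification defined by $\eta\mapsto h^{-1}\eta$. For $\eta=q\xi$ this is formula \eqref{eq:Ind}. Indeed, $v^{-1}q=q\,(q^{-1}vq)^{-1}$ and $\xi(q^{-1}vq)=(q\xi)(v)$, while $h^{-1}q=q_1g'$ implies $h^{-1}q\xi=q_1\xi$.
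\end{proof}

Consider the quasi-regular representations
$$
\tau:=\Ind_P^G1\ \ \text{on}\ \ L^2(N)\qquad\text{and}\qquad\kappa:=\Ind_P^H1\ \ \text{on}\ \ L^2(N').
$$

\begin{definition}\label{def:F}
The \emph{Fourier transform} is the unitary
$$
\F:=I_P^*\,(1\otimes\F')\,W_\kappa^*\,(\Phi\otimes1)\,I_N\colon L^2(N)\to L^2(P).
$$
\end{definition}

\begin{proposition}\label{prop:F}
The unitary $\F$ intertwines $\tau$ with $\pi^c$. In particular, $\F\lambda^N_n=\pi^c(n)\F$ for all $n\in N$.
\end{proposition}

\begin{proof}
If $h^{-1}n'=n'_1p$, then $(v_0h)^{-1}vn'=(h^{-1}v_0^{-1}vh)\,n_1'\,p$. This means that $I_N$ intertwines $\tau$ with $\rho\otimes\kappa$. We also have $\kappa|_{G'}=\tau'$, since a decomposition in $G'=N'\bowtie P'$ is a decomposition in $H=N'\bowtie P$. We therefore get a chain of intertwiners
$$
\tau\xrightarrow{\ I_N\ }\rho\otimes\kappa\xrightarrow{\ W_\kappa^*(\Phi\otimes1)\ }\Ind_S^G(\bar\xi\otimes\tau')\xrightarrow{\ 1\otimes\F'\ }\Ind_S^G(\bar\xi\otimes\pi'^c)\xrightarrow{\ I_P^*\ }\pi^c.
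$$
The second arrow is Lemma~\ref{lem:Fourier}, the third is the induction hypothesis combined with Lemma~\ref{lem:Ind}(1), and the last is Lemma~\ref{lem:Mackey}. Finally, $\tau|_N=\lambda^N$.
\end{proof}

\subsection{The quantization map}
We use the letter $\chi$ also for the operator of multiplication by $\chi$ on $L^2(N)$, and we put $(W_Pf)(p_1,p_2):=f(p_1,p_1^{-1}p_2)$.

\begin{definition}\label{def:K}
Consider the unitary
$$
K:=W_P\,(1\otimes\F\chi)\,T\colon L^2(G)\to L^2(P\times P).
$$
The \emph{Kohn--Nirenberg quantization} $\Op(f)$ of $f\in L^2(G)$ is the Hilbert--Schmidt operator on $L^2(P)$ with kernel $Kf$.
\end{definition}

\begin{theorem}\label{thm:main}
For any group $G$ satisfying the dual orbit condition of depth $\ell$, the unitary $K$ intertwines $\lambda$ with $\pi\otimes\pi^c$. Equivalently, $\Op\colon L^2(G)\to\HS(L^2(P))$ is a unitary such that
$$
\Op(\lambda_gf)=\pi(g)\Op(f)\pi(g)^*\quad\text{for all}\ \ g\in G\ \ \text{and}\ \ f\in L^2(G).
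$$
\end{theorem}

\begin{proof}
Since $\chi\lambda^N_n=\chi(n)\lambda^N_n\chi$, Proposition~\ref{prop:F} shows that $\F\chi$ intertwines $\lambda^N$ with $\chi\otimes\pi^c|_N$. Since $\pi^c|_P=\lambda^P$, we have $W_P=W_{\pi^c}$. Hence we have a chain of intertwiners
$$
\lambda^G\xrightarrow{\ T\ }\Ind_N^G\lambda^N\xrightarrow{\ 1\otimes\F\chi\ }\Ind_N^G(\chi\otimes\pi^c|_N)\xrightarrow{\ W_P\ }\pi\otimes\pi^c,
$$
given by parts (3), (1) and (2) of Lemma~\ref{lem:Ind} for $G=P\bowtie N$, where in (3) we take $C=\{e\}$, $D=N$ and $E=G$. The two formulations are equivalent because $\Ad\pi(g)$ acts on kernels as $\pi(g)\otimes\pi^c(g)$.
\end{proof}

\subsection{The dual cocycle}
To get a cocycle from Theorem~\ref{thm:main} one needs two more properties of $\pi$. They follow from the same lemmas.

\begin{proposition}
The representation $\pi$ is irreducible, and $\lambda$ is a multiple of $\pi$. Thus $\pi$ is square-integrable and $W^*(G)$ is a type I factor.
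\end{proposition}

\begin{proof}
Realize $\pi$ on $L^2(Q)\otimes L^2(P')$ as in Lemma~\ref{lem:Mackey}. Then $v\in V$ acts by the function $q\mapsto(q\xi)(v)$, so $\pi(V)$ generates $L^\infty(Q)\otimes1$, and $Q$ acts by $\lambda^Q\otimes1$. Hence an operator commuting with $\pi$ has the form $1\otimes x$. By \eqref{eq:Ind}, for every $h\in H$ and almost all $q$, the operator $x$ commutes with $\pi'(g')$, where $h^{-1}q=q_1g'$. By Fubini's theorem this holds for some $q$ and almost all $h$. Then $x$ commutes with $\pi'(g')$ for almost all $g'\in G'$, so it is scalar by induction.

The product map $V\times H\to G$ gives $\lambda^G\sim\rho\otimes\lambda^H$. By Lemma~\ref{lem:Fourier} we get
$$
\lambda^G\sim\Ind_S^G(\bar\xi\otimes\lambda^H|_{G'}).
$$
As $H=G'\bowtie Q$, the restriction $\lambda^H|_{G'}$ is a multiple of $\lambda^{G'}=(\lambda^{G'})^c$, hence of $\pi'^c$ by induction. By Lemma~\ref{lem:Mackey}, $\lambda^G$ is then a multiple of $\pi^c$, and it remains to take complex conjugates.
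\end{proof}

Let $D_\pi$ be the Duflo--Moore operator of $\pi$ \cite{DM}. Put $(\CJ f)(g):=\Delta_G(g)^{-1/2}f(g^{-1})$ and $(\hat Wf)(g,h):=f(hg,h)$, and consider the Galois map on $L^2(G\times G)$,
$$
\G(f_1\otimes f_2)(g,\cdot):=\Op^*\big(\pi(g)\Op(f_1)D_\pi^{-1/2}\pi(g)^*\Op(f_2)\big).
$$
By \cite[Theorem~2.4 and Proposition~2.9]{BGNT21}, whenever $\lambda$ is a multiple of an irreducible representation $\pi$ and $\Op$ is a unitary intertwining $\lambda$ with $\Ad\pi$, the map $\G$ is unitary and the formula below defines a cocycle. We thus obtain the following.

\begin{corollary}
The operator $\Omega:=(\CJ\otimes\CJ)\,\G^*\,(1\otimes\CJ)\,\hat W$ is a dual unitary $2$-cocycle on $G$.
\end{corollary}

\subsection{Haar measures and modular functions}\label{ssec:Haar}
The proofs are now complete. For the comparison with \cite{BGNT26a}, let us restore the factors hidden in the sign $\doteq$. We write $|x|_A$ for the factor by which conjugation by $x$ scales the Haar measure of a group $A$.

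First, $\Delta_G|_N=1$. To see this, we argue as in \cite[Lemma~1.14]{BGNT26a}. The action of $G$ on $V\times\hat V$ that is affine on $V$ and dual on $\hat V$ preserves the Haar measure, and $(e,\xi)$ has a conull orbit with stabilizer $G'$. So $G/G'$ has an invariant Radon measure, and $\Delta_G|_{G'}=\Delta_{G'}$. As $\Delta_G|_V=1$, the claim follows by induction.

Next, if $G=B\bowtie A$, then $\Delta_G(a)\Delta_A(a)^{-1}db\,da$ is a left Haar measure in the coordinates $g=ba$ \cite[Lemma~4.10]{VV}. The Haar measure of $\hat V$ pulls back to a multiple of $|q|_V^{-1}dq$. With suitable normalizations of the Haar measures we therefore have
\begin{align*}
(\pi(g)\vf)(p)&=\Delta_N(n)^{1/2}\,\overline{\chi(n)}\,\vf(p_1), &&\text{where }g^{-1}p=p_1n,\\
(Tf)(p,n)&=\Delta_N(n)^{-1/2}f(pn),\\
(I_Nf)(v,n')&=|n'|_V^{-1/2}f(vn'),\\
(I_Pf)(q,p')&=|p'|_Q^{-1/2}f(qp'),\\
(\Phi f)(q)&=|q|_V^{-1/2}\hat f(q\xi),\\
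(W_\kappa^*f)(q,n')&=\big(\Delta_P(p)/\Delta_H(p)\big)^{1/2}f(q,n_1'), &&\text{where }qn'=n_1'p.
\end{align*}

Assume that $N,N',N'',\dots$ are unimodular. This is so whenever $N$ is nilpotent, for example for the affine groups. Then $|n'|_V=1$ and $\Delta_H(n')=|n'|_V\Delta_G(n')=1$, so in the last line $\Delta_H(p)=\Delta_H(q)=|q|_V\Delta_G(q)$. The six formulas become those for
$$
\pi_\ell,\qquad T_\ell,\qquad V_{2,\ell},\qquad V_{1,\ell},\qquad U_{\phi_\ell}\F_{V_\ell},\qquad V_{\tilde\alpha_\ell}
$$
in \cite[Section~2]{BGNT26a}, where $n_1'$ and $p$ are denoted by $\tilde\alpha_q(n')$ and $\beta_{n'^{-1}}(q)$. Hence Definitions~\ref{def:F} and~\ref{def:K} are Definitions~2.5 and~2.13 there, and Theorem~\ref{thm:main} is Theorem~2.14.

In general the six operators of \cite{BGNT26a} have the same $u$ and $\theta$ as ours, in the sense of Section~\ref{ssec:notation}. So they coincide with ours whenever they are unitary. The next example shows that the factors involving $\Delta_N$ cannot always be dropped.

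\begin{example}\label{ex:nonunimodular}
Let $Q\subset\GL_2(\R)$ be the group of matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$, and let $\xi(x,y):=e^{ix}$. The $Q$-orbit of $\xi$ in the dual of $\R^2$ is free and conull, so $G':=Q\ltimes\R^2$ has depth $1$. Since $Q$ preserves the coordinate $y$, we have a homomorphism
$$
\delta\colon G'\to\GL_2(\R),\qquad\delta\big((x,y)\,q\big):=\begin{pmatrix}1&0\\0&e^y\end{pmatrix}.
$$
Its image normalizes $Q$ and fixes $\xi$. Using a second copy of $Q$, form $H:=G'\ltimes Q$, where $g'$ acts as conjugation by $\delta(g')$. Let $qg'\in H$ act on $V:=\R^2$ by the matrix $q\,\delta(g')$. The stabilizer of $\xi$ in $H$ is $G'$, so $G:=H\ltimes V$ has depth $2$.

Here $N=\R^2\ltimes V$, with $(x,y)$ acting on $V$ by $\operatorname{diag}(1,e^y)$. This group is not unimodular, so the map sending $f$ to $(p,n)\mapsto f(pn)$ is an unbounded operator from $L^2(G)$ to $L^2(P\times N)$.

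The discrepancy with \cite[Proposition~1.17]{BGNT26a} comes from the proof of Corollary~1.16 there, in which an integration formula for $H=Q\bowtie G'$ is applied with $\Delta_G$ in place of $\Delta_H$.
\end{example}

\begin{remark}
Since $\Delta_G|_N=1$, the operator $M$ of multiplication by $\Delta_G^{-1}$ on $L^2(P)$ satisfies $\pi(g)M\pi(g)^*=\Delta_G(g)M$. This relation determines $D_\pi$ up to a positive scalar \cite{DM}. Hence the description of $D_\pi$ in \cite[Corollary~2.12]{BGNT26a} holds, up to this normalization, whether or not $N$ is unimodular.
\end{remark}

\end{document}
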